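# A short proof of the Shen–Win theorem on wideband localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Win showed that the Fisher information about position in a set of multipath waveforms is a sum of rank-one terms, one for each line-of-sight anchor. Each term is reduced by a path-overlap coefficient that depends only on the first cluster of delays. We prove the whole theorem by one least-squares minimization, without computing any entry or block of the Fisher matrix. The same minimization proves their theorem with channel priors. We also determine exactly when their equivalent Fisher matrix is defined, and show that the overlap coefficient is then strictly less than one.

## 1. Previous work and what is new

The result is Theorem 1 of Shen and Win [1]. It builds on work of Qi, Kobayashi and Suda [2], who showed in more restrictive models that non-line-of-sight signals contribute nothing without prior knowledge. I know of two published derivations.

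* **Shen and Win [1]** compute the Fisher matrix entry by entry in delay–amplitude coordinates, transform it by a block Jacobian, and take two successive Schur complements. A further partition gives the cluster property, and a diagonal factorization removes the amplitudes.
* **Shen, Wymeersch and Win [3, Theorems 1 and 2]** first derive a matrix formula for each link with a channel prior. They obtain the line-of-sight case as a limit in which one prior information entry tends to infinity. They then partition the link matrix as in [1].

Han et al. [4] quote the properties of the overlap coefficient from [1]. Work on related multipath models, including [5] and the 2026 paper [6], also proceeds by reparametrization and block inversion.

The principle used here is classical: eliminating nuisance parameters is an orthogonal projection. It underlies the efficient score [7], the projection formulas for superimposed signals [8, 9], and the description of the Cramér–Rao bound by angles between subspaces [10]. See [11] for a recent use in radar. I claim no novelty for this principle, and the form needed is proved below.

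**What is new** is a proof that applies the principle to the waveforms of the whole network before any matrix is computed. The rank-one decomposition, the vanishing of the non-line-of-sight terms, the constant, the bounds on the overlap coefficient and its independence of the amplitudes then all come from one minimization. The cluster property reduces to disjointness of supports.

Section 3 is the complete proof and uses no result from the references. Sections 4 and 5 contain supplements and the version with priors.

## 2. Model and statement

The model is that of [1]. An agent at an unknown position $p\in\mathbb R^2$ receives a waveform from each of finitely many anchors at known positions $p_k\ne p$. Put

$$
d_k=|p-p_k|,\qquad q_k=\nabla_p\,d_k=(\cos\phi_k,\ \sin\phi_k)^T .
$$

The waveform from anchor $k$ is $r_k=\mu_k+z_k$, where

$$
\mu_k=\sum_{l=1}^{L_k}\alpha_{kl}\,s_{kl},\qquad
s_{kl}(t)=s(t-\tau_{kl}),\qquad
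\tau_{kl}=\frac{d_k+b_{kl}}{c}.
$$

Here $c$ is the propagation speed, and paths are numbered in order of arrival. On a line-of-sight (LOS) link, $b_{k1}=0$ is known. The remaining links are non-line-of-sight (NLOS). All other biases $b_{kl}$ and all amplitudes $\alpha_{kl}$ are unknown real parameters. Those of link $k$ form a vector $\kappa_k$, and $\kappa=(\kappa_k)_k$.

**The pulse.** The known real pulse $s\neq0$ vanishes outside an interval of length $T_s$. With $S$ its Fourier transform, define

$$
\beta^2=\frac{\int f^2|S(f)|^2\,df}{\int|S(f)|^2\,df}<\infty,
\qquad
\mathrm{SNR}_k=\frac{\alpha_{k1}^2\,\|s\|^2}{N_0}.
$$

Finiteness of $\beta$ means that $s$ is absolutely continuous with $s'\in L^2$. Thus $\tau\mapsto s(\cdot-\tau)$ is differentiable in $L^2$, and Parseval's identity gives

$$
\|s'\|^2=4\pi^2\beta^2\|s\|^2. \tag{1}
$$

As the formulas of [1] presuppose, the observation window contains all the received pulses. Norms and inner products are therefore those of $L^2(\mathbb R)$.

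**The information matrix.** The $z_k$ are independent white Gaussian noises, so $\langle z_k,g\rangle$ has mean zero and variance $\frac{N_0}{2}\|g\|^2$. The log-likelihood is

$$
\ell=\frac1{N_0}\sum_k\bigl(2\langle r_k,\mu_k\rangle-\|\mu_k\|^2\bigr).
$$

The Fisher matrix of $(p,\kappa)$ and the *equivalent Fisher information matrix* of $p$ are

$$
J=\mathbb E\bigl[\nabla\ell\,\nabla\ell^T\bigr]=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},
\qquad
J_e=A-BC^{-1}B^T .
$$

As in [1], this definition requires $C$ to be invertible. In particular, $\alpha_{kl}\ne0$ whenever $b_{kl}$ is unknown, since otherwise $C$ would have a zero row.

The *first contiguous cluster* of a link consists of the paths before the first gap of length at least $T_s$ between consecutive delays. If there is no such gap, it consists of all the paths.

For a LOS link, let $P_k$ be the orthogonal projection onto

$$
V_k=\operatorname{span}\bigl(\{s_{kl}:l\ge1\}\cup\{s'_{kl}:l\ge2\}\bigr),
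\qquad\text{and put}\qquad
\chi_k=\frac{\|P_k\,s'_{k1}\|^2}{\|s'\|^2}. \tag{2}
$$

This is the path-overlap coefficient of [1], written without coordinates. The translation is given after the proof.

**Theorem 1 (Shen–Win).** *Without prior knowledge,*

$$
J_e=\sum_{k\ \mathrm{LOS}}\lambda_k\,q_kq_k^T,
\qquad
\lambda_k=\frac{8\pi^2\beta^2}{c^2}\,(1-\chi_k)\,\mathrm{SNR}_k .
$$

*The coefficient $\chi_k$ lies in $[0,1]$ and does not depend on the amplitudes. It is unchanged if all paths after the first contiguous cluster are deleted. Thus only the first contiguous clusters of the LOS links contribute to $J_e$.*

## 3. The proof

Perturb $(p,\kappa)$ in a direction $h=(v,w)$, and write $\delta$ for the derivative in that direction. Since $\delta\ell=\frac2{N_0}\sum_k\langle z_k,\delta\mu_k\rangle$, we have

$$
h^TJh=\mathbb E(\delta\ell)^2=\frac2{N_0}\sum_k\|\delta\mu_k\|^2 . \tag{3}
$$

Completing the square gives $h^TJh=v^TJ_ev+u^TCu$, where $u=w+C^{-1}B^Tv$. As $C$ is positive definite, $v^TJ_ev$ is the minimum of (3) over $w$. Each link has its own part $w_k=\delta\kappa_k$ of $w$, so

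$$
v^TJ_ev=\frac2{N_0}\sum_k\ \min_{w_k}\|\delta\mu_k\|^2 . \tag{4}
$$

By the chain rule,

$$
\delta\mu_k=\sum_l\bigl(\delta\alpha_{kl}\,s_{kl}-\alpha_{kl}\,\delta\tau_{kl}\,s'_{kl}\bigr),
\qquad
\delta\tau_{kl}=\frac{q_k^Tv+\delta b_{kl}}{c}.
$$

As $w_k$ varies, all the $\delta\alpha_{kl}$ and $\delta\tau_{kl}$ vary freely, with one exception: on a LOS link, $\delta\tau_{k1}=q_k^Tv/c$.

On an NLOS link the minimum in (4) is therefore $0$. On a LOS link, $\delta\mu_k$ ranges over the affine space

$$
-\frac{\alpha_{k1}}{c}\,(q_k^Tv)\,s'_{k1}+V_k ,
$$

because $\alpha_{kl}\neq0$ for $l\ge2$. By Pythagoras and (1), its contribution to (4) is

$$
\frac{2\alpha_{k1}^2}{N_0c^2}\,(q_k^Tv)^2\,\|s'_{k1}-P_ks'_{k1}\|^2
=\frac{2\alpha_{k1}^2}{N_0c^2}\,(q_k^Tv)^2\,(1-\chi_k)\|s'\|^2
=\lambda_k\,(q_k^Tv)^2 .
$$

This holds for every $v$, which proves the formula for the symmetric matrix $J_e$.

No amplitude appears in (2), and $0\le\chi_k\le1$ because projection does not increase length. Finally, pulses after the first cluster do not overlap pulses in it. The generators they add to $V_k$ are thus orthogonal both to $s'_{k1}$ and to the generators from the cluster. Deleting them leaves $P_ks'_{k1}$ unchanged. ∎

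**Agreement with the notation of [1].** Drop the index $k$. In [1], the Fisher matrix of one link in the coordinates $(\tau_1,\alpha_1/c,\dots,\tau_L,\alpha_L/c)$ is partitioned after its first row and column, and the coefficient is defined by

$$
\Psi=\begin{pmatrix}\psi&m^T\\ m&M\end{pmatrix},\qquad \chi=\frac{m^TM^{-1}m}{\psi}.
$$

As in (3), $\Psi$ is $2/N_0$ times the Gram matrix of $-\alpha_1s_1',\ cs_1,\ \dots,\ -\alpha_Ls_L',\ cs_L$. All but the first of these vectors form a basis of $V$. The normal equations give $m^TM^{-1}m=\frac2{N_0}\alpha_1^2\|Ps_1'\|^2$, while $\psi=\frac2{N_0}\alpha_1^2\|s'\|^2$. Their ratio is (2).

## 4. Nondegeneracy

In [1], the invertibility of $C$ is assumed and the value $\chi_k=1$ is not excluded. Both points can be settled directly.

**Proposition 2.** *The matrix $C$ is invertible if and only if the delays on each link are distinct and $\alpha_{kl}\ne0$ whenever $b_{kl}$ is unknown. In that case $\chi_k<1$ on every LOS link. Consequently, $J_e$ is invertible if and only if the directions $q_k$ of the LOS links with $\alpha_{k1}\neq0$ span $\mathbb R^2$.*

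*Proof.* Drop the index $k$. By (3) with $v=0$, $C$ is invertible exactly when, on each link, the functions $s_l$ (all $l$) and $\alpha_ls_l'$ (those $l$ with $b_l$ unknown) are linearly independent. The stated conditions are therefore necessary.

It remains to show that, for distinct delays, all $2L$ functions $s_l,s_l'$ are independent. This gives sufficiency. It also gives $s_1'\notin V$, that is, $\chi<1$, and the last assertion then follows from Theorem 1.

Suppose $\sum_l(x_ls_l+y_ls_l')=0$, and let $i$ be the first index with $(x_i,y_i)\ne(0,0)$. Put $t_0=\inf\{t:s(t)\ne0\}$, so that $s(t_0)=0$ by continuity. All later pulses vanish near $t_0+\tau_i$. Hence $x_is+y_is'=0$ almost everywhere on some interval $[t_0,t_0+\varepsilon)$.

If $y_i=0$, then $s=0$ on that interval. Otherwise $s(t)=s(t_0)e^{-x_i(t-t_0)/y_i}=0$ there. Either case contradicts the definition of $t_0$. ∎

Three further facts follow from (2).

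1. **An isolated first path has $\chi=0$** [1, Corollary 1]. By the cluster property we may take $V=\operatorname{span}\{s_1\}$, and $\langle s,s'\rangle=\frac12\int(s^2)'=0$.
2. **Adding a later path never decreases $\chi$**, because it enlarges $V$. This was observed numerically in [1].
3. **The upper bound $1$ cannot be lowered.** The quotient $(s_1-s_2)/(\tau_2-\tau_1)$ lies in $V$ and tends to $s_1'$ in $L^2$ as $\tau_2\downarrow\tau_1$. Hence $\chi\to1$.

## 5. The same proof with channel priors

Theorem 2 of [1] keeps $p$ deterministic and takes the $\kappa_k$ to be independent with densities $f_k(\kappa_k\mid d_k)$. Now $J$ is the second-moment matrix of the score of the joint density of $(r,\kappa)$. The matrix $J_e$ is defined as before, again with $C$ invertible. Put

$$
X_k=\partial_{d_k}\log f(r_k,\kappa_k\mid d_k),\qquad
Y_k=\nabla_{\kappa_k}\log f(r_k,\kappa_k\mid d_k).
$$

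We assume the usual regularity, implicit in [1], that the likelihood and prior scores have mean zero and finite variance.

**Theorem 3 (Shen–Win).** *With channel priors, $J_e=\sum_k\lambda_kq_kq_k^T$, where the sum is over all links and*

$$
\lambda_k=\min_y\mathbb E(X_k+y^TY_k)^2
=\mathbb EX_k^2-\mathbb E[X_kY_k^T]\;\mathbb E[Y_kY_k^T]^{-1}\,\mathbb E[Y_kX_k]. \tag{5}
$$

*Proof.* The score in the direction $(v,w)$ is $\sum_k\bigl((q_k^Tv)X_k+w_k^TY_k\bigr)$. Its terms are independent with mean zero. As in (4),

$$
v^TJ_ev=\sum_k\min_{w_k}\mathbb E\bigl((q_k^Tv)X_k+w_k^TY_k\bigr)^2=\sum_k\lambda_k(q_k^Tv)^2,
$$

where the last step is homogeneity. The second expression in (5) follows by completing the square. ∎

To recover the formulas printed in [1], drop the index $k$. Let $\xi$ be the gradient of the link's log-likelihood in $(\tau_1,\alpha_1/c,\dots,\tau_L,\alpha_L/c)$. Put $\bar\Psi=\mathbb E\,\xi\xi^T$ and $e=(1,0,\dots,1,0)^T$. Let $D$ delete the first coordinate on a LOS link, and be the identity on an NLOS link. Then

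$$
X=\frac{e^T\xi}{c}+\partial_d\log f(\kappa\mid d),\qquad
Y=\frac{D\xi}{c}+\nabla_\kappa\log f(\kappa\mid d).
$$

Since $\mathbb E[\xi\mid\kappa]=0$, the likelihood and prior parts are uncorrelated. With $\Xi$ denoting the second moments of the prior scores,

$$
\mathbb EX^2=\frac{e^T\bar\Psi e}{c^2}+\Xi_{dd},\qquad
\mathbb E[XY^T]=\frac{e^T\bar\Psi D^T}{c^2}+\Xi_{d\kappa},\qquad
\mathbb E[YY^T]=\frac{D\bar\Psi D^T}{c^2}+\Xi_{\kappa\kappa}.
$$

Substituting these in (5) gives both the LOS and the NLOS formula of [1].

**Other geometries.** Both proofs use the geometry only through $\delta d_k=q_k^Tv$. Suppose instead that the link lengths are differentiable functions of any deterministic vector $\vartheta$, with the other assumptions unchanged. The same lines give

$$
J_e(\vartheta)=\sum_k\lambda_k\,\nabla_\vartheta d_k\,(\nabla_\vartheta d_k)^T .
$$

Taking $\vartheta\in\mathbb R^3$ gives the three-dimensional result. Taking $\vartheta$ to be the position and orientation of an antenna array gives the $3\times3$ matrix whose two Schur complements are Theorem 3 of [1]. Taking $\vartheta$ to list the positions of cooperating agents gives Theorems 1 and 2 of [3].

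## References

[1] Y. Shen and M. Z. Win, "Fundamental limits of wideband localization—Part I: A general framework," *IEEE Trans. Inf. Theory* 56 (2010), 4956–4980. arXiv:1006.0888.

[2] Y. Qi, H. Kobayashi and H. Suda, "Analysis of wireless geolocation in a non-line-of-sight environment," *IEEE Trans. Wireless Commun.* 5 (2006).

[3] Y. Shen, H. Wymeersch and M. Z. Win, "Fundamental limits of wideband localization—Part II: Cooperative networks," *IEEE Trans. Inf. Theory* 56 (2010). arXiv:1006.0890.

[4] Y. Han, Y. Shen, X.-P. Zhang, M. Z. Win and H. Meng, "Performance limits and geometric properties of array localization," *IEEE Trans. Inf. Theory* 62 (2016). arXiv:1405.4372.

[5] E. Leitinger, P. Meissner, C. Rüdisser, G. Dumphart and K. Witrisal, "Evaluation of position-related information in multipath components for indoor positioning," arXiv:1409.1467.

[6] G. Duggal, R. M. Buehrer, H. S. Dhillon and J. H. Reed, "Optimal anchor placement for wireless localization in mixed LOS and NLOS scenarios," arXiv:2604.00863 (2026).

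[7] P. J. Bickel, C. A. J. Klaassen, Y. Ritov and J. A. Wellner, *Efficient and Adaptive Estimation for Semiparametric Models*, Johns Hopkins University Press, 1993.

[8] P. Stoica and A. Nehorai, "MUSIC, maximum likelihood, and Cramér–Rao bound," *IEEE Trans. Acoust., Speech, Signal Process.* 37 (1989).

[9] S. F. Yau and Y. Bresler, "A compact Cramér–Rao bound expression for parametric estimation of superimposed signals," *IEEE Trans. Signal Process.* 40 (1992).

[10] L. L. Scharf and L. T. McWhorter, "Geometry of the Cramér–Rao bound," *Signal Processing* 31 (1993).

[11] C. E. Thornton, "Velocity information geometry of coherent intra-CPI waveform agility," arXiv:2606.20907 (2026).
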